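\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cant}{\mathfrak{C}}
\newcommand{\Finf}{\mathrm{F}_\infty}

\begin{document}

\title{The Conjugacy Problem in Subgroups of Thompson's Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Thompson's group $V$ has a finitely presented subgroup with unsolvable conjugacy problem. The subgroup has type $\Finf$ and is undistorted in $V$, so its membership problem is solvable. In particular, there is a finitely presented co-context-free group with unsolvable conjugacy problem. We also prove that Thompson's group $T$ has a finitely generated subgroup with unsolvable conjugacy problem.
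\end{abstract}

\maketitle

A finitely generated group has \newword{solvable conjugacy problem} if there is an algorithm that decides whether two words in its generators represent conjugate elements. This property need not pass to finitely generated subgroups: Miller~\cite{Mil} found a counterexample inside a direct product of two free groups. Whether it passes to \emph{finitely presented} subgroups depends much more delicately on the ambient group. Bridson, Howie, Miller, and Short~\cite{BHMS} solved the conjugacy problem for all finitely presented residually free groups, which include the finitely presented subgroups of direct products of free groups. On the other hand, Bridson~\cite{Bri} constructed finitely presented subgroups of right-angled Artin groups and of mapping class groups for which it is unsolvable.

Thompson's group $V$ consists of the homeomorphisms of the Cantor set $\Cant=\{0,1\}^{\mathbb N}$ that are given by finitely many prefix replacements. Its subgroups $F$ and $T$ consist of the elements that preserve the lexicographic order and the associated cyclic order, respectively (see~\cite{CFP}). All three groups have solvable conjugacy problem \cite{BeMa1,GuSa,Hig}. Since $V$ contains a direct product of two nonabelian free groups, it contains Miller's example, but by \cite{BHMS} no finitely presented example can arise in this way. As far as we know, it has been open whether every finitely presented subgroup of $V$ has solvable conjugacy problem.

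Recall that a group has \newword{type $\Finf$} if it has a classifying space with finitely many cells in each dimension. Such a group is finitely presented. A finitely generated subgroup is \newword{undistorted} if its inclusion is a quasi-isometric embedding.

\begin{maintheorem}
Thompson's group $V$ has an undistorted subgroup $H$ of type\/ $\Finf$ with unsolvable conjugacy problem. Indeed, $H$ contains an involution such that no algorithm decides whether a given element of $H$ is conjugate to it.
\end{maintheorem}

Because $H$ is undistorted and $V$ has solvable word problem, membership in $H$ is decidable for elements of $V$. By contrast, Miller's example rests on an unsolvable membership problem.

A group is \newword{co-context-free} if the complement of its word problem is a context-free language. This property holds for $V$~\cite{LeSc} and passes to finitely generated subgroups~\cite{HRRT}, so $H$ is a co-context-free group of type $\Finf$ with unsolvable conjugacy problem.

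The closest earlier result is due to Golan and Sapir~\cite{GoSa}, who constructed a subgroup of $F$ with solvable membership problem and unsolvable conjugacy problem. Their theorem does not supply a finitely generated example, but we use its starting point, namely that a tree rewriting system can present a group with unsolvable word problem. The conjugacy problem is also known to be unsolvable in certain extensions of $F$~\cite{BMV} and in the higher-dimensional groups $nV$ for $n\geq 2$ (see~\cite{Sal}).

We prove the Main Theorem by turning a tree rewriting system into an action of $F$ on the path space $\Omega$ of a finite graph, in such a way that one cannot decide whether two clopen sets lie in the same orbit. The group $H$ is the semidirect product of $F$ with the group of clopen subsets of $\Omega$. The finiteness properties of $H$ do not depend on the rewriting system, which is visible only in the conjugacy classes. Abstractly, $H$ is one of the generalized Thompson groups introduced by Tanushevski~\cite{Tan} (see also \cite{Brot,WiZa}). The new points are that such a group can have unsolvable conjugacy problem even when it is built from a finite group, and that it embeds in~$V$.

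The same rewriting systems give a finitely generated subgroup of $T$ with unsolvable conjugacy problem (Theorem~\ref{thm:T}). Our methods do not settle the problem for finitely presented subgroups of $T$, or for finitely generated subgroups of $F$.

Section~\ref{sec:trees} constructs the rewriting systems. In Section~\ref{sec:orbit} we define $H$ and encode a word problem in its conjugacy problem. We show that $H$ has type $\Finf$ in Section~\ref{sec:finiteness}, and that it is an undistorted subgroup of $V$ in Section~\ref{sec:embedding}. Section~\ref{sec:T} treats the group~$T$.

\section{Tree Presentations}\label{sec:trees}

By a \newword{tree} we mean a finite rooted binary tree. We identify its vertices with binary words and list its leaves from left to right. Any two trees $R$ and $R'$ with leaves $w_1,\dots,w_n$ and $w_1',\dots,w_n'$ form a \newword{tree pair} for the element of $F$ given by $w_i\xi\mapsto w_i'\xi$. Adding a caret to the $i$th leaf of both trees does not change this element, and any two tree pairs for the same element are related by such moves and their inverses.

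A \newword{tree presentation} is a semigroup presentation
\[
\bigl\langle\, \Sigma \;\big|\; a=\delta_0(a)\,\delta_1(a)\text{ for all }a\in\Sigma\,\bigr\rangle,
\]
where $\Sigma$ is a finite set and $\delta_0,\delta_1\colon\Sigma\to\Sigma$ are functions. For a binary word $w=i_1\cdots i_n$ we write $\delta_w=\delta_{i_n}\circ\cdots\circ\delta_{i_1}$. Thus $a=\delta_{w_1}(a)\cdots\delta_{w_n}(a)$ in the semigroup whenever $w_1,\dots,w_n$ are the leaves of a tree.

The next lemma is a version of \cite[Lemma~3.1]{GoSa}. Like Golan and Sapir, we begin by balancing the presentation.

\begin{lemma}\label{lem:presentation}
Let $P$ be a finitely presented group. Then there is a tree presentation whose semigroup $S$ is a group, isomorphic to the free product of $P$ with a free group, and in which some letter $e$ represents the identity.
\end{lemma}

\begin{proof}
Adding free generators or trivial relators to a presentation of $P$ gives a presentation $\langle y_1,\dots,y_m\mid r_1,\dots,r_m\rangle$ for a free product $P'$ of $P$ with a free group. Let $\Sigma_0=\{e,y_1,\dots,y_{m+1}\}$, and consider the Zimin words
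\[
Z_0=e,\qquad Z_j=Z_{j-1}\,y_j\,Z_{j-1},\qquad Z=Z_{m+1}.
\]
We claim that if $eZ=1$ in a monoid generated by $\Sigma_0$, then the monoid is a group. Indeed, if a product $aba$ is invertible in a monoid, then $a$ has both a left and a right inverse, so $a$ and $b$ are invertible. Since $eZ$ begins and ends with $e$, it follows that $e$ and $Z$ are invertible, and then by downward induction so is every $Z_j$ and every~$y_j$.

Let $E$ be the group $\langle\Sigma_0\mid eZ\rangle$. It is free on $e,y_1,\dots,y_m$, since $y_{m+1}$ occurs exactly once in the relator. By the claim, every element of $E$ is represented by a positive word. Set $r_{m+1}=e$, and choose positive words $u_j$ with $eu_je=y_jr_j$ in $E$. Consider the relations
\begin{equation}\label{eq:relations}
e=eZe,\qquad y_j=eu_je\quad(1\leq j\leq m+1).
\end{equation}
As a group presentation these define $E/\langle\!\langle r_1,\dots,r_{m+1}\rangle\!\rangle\cong P'$, with $e=1$.

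Let $S$ be the semigroup that they define. Each generator is equal in $S$ to a word beginning and ending with $e$, so $eZ$ is a left identity and $Ze$ is a right identity. Hence $S$ is a monoid with $eZ=1$, and by the claim it is a group. It is therefore the group defined by the same presentation, namely $P'$.

Each letter is the left side of exactly one relation in \eqref{eq:relations}, and each right side has length at least two. To obtain a tree presentation, replace each relation $a=b_1\cdots b_n$ with $n>2$ by the relations $a=b_1c_2$, $c_2=b_2c_3$, \dots, $c_{n-1}=b_{n-1}b_n$, where the $c_i$ are new letters.
\end{proof}

By the Novikov--Boone theorem (see~\cite{Rot}), there is a finitely presented group $P$ with unsolvable word problem. For the rest of the paper we fix $\Sigma$, $\delta_0$, $\delta_1$, $e$, and $S$ as given by Lemma~\ref{lem:presentation} for such a $P$. Thus no algorithm decides whether a nonempty positive word over $\Sigma$ is equal to $e$ in~$S$.

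\section{An Orbit Problem}\label{sec:orbit}

Let $Q$ be the set of all subsets of $\Sigma$. Let $\Gamma$ be the directed graph with vertex set $Q$ that has, for each $q\in Q$ and $i\in\{0,1\}$, an edge labeled $i$ from $\delta_i^{-1}(q)$ to~$q$. (This is the subset construction of automata theory, run backwards.) Let $\Omega$ be the compact space of all infinite directed paths in $\Gamma$, with any initial vertex.

Each vertex has exactly one incoming edge with each label. Given $\omega\in\Omega$ and a binary word $w$, there is therefore a unique way to attach a path labeled $w$ to the beginning of $\omega$, and we denote the result by $w\omega$. If $\omega$ starts at $q$, then $w\omega$ starts at~$\delta_w^{-1}(q)$. The map $\omega\mapsto w\omega$ is a homeomorphism onto the clopen set $w\Omega$ of paths whose label begins with $w$, and the sets $w_1\Omega,\dots,w_n\Omega$ partition $\Omega$ whenever $w_1,\dots,w_n$ are the leaves of a tree.

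It follows that $F$ acts on $\Omega$ by homeomorphisms, with a tree pair acting by $w_i\omega\mapsto w_i'\omega$. This action is faithful, since the paths that stay at the vertex $\emptyset$ form an invariant copy of~$\Cant$.

Let $\B$ be the group of clopen subsets of $\Omega$ under symmetric difference, which we write as $+$, and define
\[
H=\B\rtimes F.
\]
Since $\B$ is abelian, two of its elements are conjugate in $H$ if and only if they lie in the same $F$-orbit.

For $a\in\Sigma$, let $U_a$ be the set of paths whose initial vertex contains $a$. Then $i\omega\in U_a$ if and only if $\omega\in U_{\delta_i(a)}$, so
\begin{equation}\label{eq:split}
U_a=0\,U_{\delta_0(a)}\;\sqcup\;1\,U_{\delta_1(a)}.
\end{equation}
Given a word $u=a_1\cdots a_n$ over $\Sigma$ and a tree $R$ with leaves $w_1,\dots,w_n$, let
\[
U(R,u)=w_1U_{a_1}\sqcup\cdots\sqcup w_nU_{a_n}.
\]
By \eqref{eq:split}, this set does not change if we add a caret to the $i$th leaf of $R$ and replace $a_i$ by $\delta_0(a_i)\,\delta_1(a_i)$. Also, if $(R,R')$ is a tree pair for $f\in F$, then
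\begin{equation}\label{eq:move}
f\,U(R,u)=U(R',u).
\end{equation}

\begin{lemma}\label{lem:letters}
If $a,b\in\Sigma$ and $U_a=U_b$, then $a=b$ in $S$.
\end{lemma}

\begin{proof}
It suffices to show that $\delta_w(a)$ and $\delta_w(b)$ are the same letter for every binary word $w$ of length $|Q|$, since these words are the leaves of a tree. Suppose this fails for some $w$, and consider the path labeled $w$ that ends at the vertex $\{\delta_w(a)\}$. Its initial vertex contains $a$ but not $b$. Since it has $|Q|$ edges it visits some vertex twice, so its initial vertex is the start of an infinite path. This infinite path lies in $U_a$ but not in~$U_b$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:orbit}
The elements $U(R,u)$ and $U(R',v)$ are conjugate in $H$ if and only if $u=v$ in $S$.
\end{theorem}

\begin{proof}
By \eqref{eq:move}, the $F$-orbit of $U(R,u)$ depends only on the word $u$. By \eqref{eq:split}, it does not change when a defining relation is applied to $u$. Hence it depends only on the element of $S$ that $u$ represents.

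Conversely, suppose that $f\,U(R,u)=U(R',v)$ for some $f\in F$. Choose a tree pair $(R_1,R_2)$ for $f$ such that $R_1$ contains $R$ and $R_2$ contains $R'$. Adding carets one at a time, we obtain words $u'=a_1\cdots a_n$ and $v'=b_1\cdots b_n$, equal in $S$ to $u$ and $v$ respectively, such that $U(R,u)=U(R_1,u')$ and $U(R',v)=U(R_2,v')$. Then
\[
U(R_2,u')=f\,U(R_1,u')=U(R_2,v'),
\]
so $U_{a_i}=U_{b_i}$ for each $i$. By Lemma~\ref{lem:letters} we have $u'=v'$ in $S$, and hence $u=v$.
\end{proof}

\section{Finiteness Properties}\label{sec:finiteness}

In this section we prove that $H$ has type $\Finf$. Results of this kind are known for generalized Thompson groups (see~\cite{Tan,WiZa}). We give a direct proof, following the method of Brown~\cite{Bro} and Stein~\cite{Ste}. We use the following form of Brown's criterion \cite[Corollary~3.3]{Bro}.

\begin{theorem}\label{thm:Brown}
Let a group $G$ act on a contractible simplicial complex with finite cell stabilizers. Suppose that the complex is the union of invariant subcomplexes $X_1\subseteq X_2\subseteq\cdots$, each with finitely many orbits of cells, and that the connectivity of the pair $(X_n,X_{n-1})$ tends to infinity with $n$. Then $G$ has type\/ $\Finf$.
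\end{theorem}

Let $\A$ be the finite subgroup of $\B$ consisting of the sets $U$ for which membership in $U$ depends only on the initial vertex. For $U\in\B$ and a binary word $w$, let
\[
U/w=\{\omega\in\Omega\mid w\omega\in U\}.
\]
The initial vertex of $w\omega$ is determined by $w$ and the initial vertex of $\omega$, and indeed so are its first $|w|$ edges. This has two consequences:
\begin{enumerate}
\item[(A1)] If $U\in\A$, then $U/w\in\A$ for all $w$.\smallskip
\item[(A2)] If $U\in\B$, then $U/w\in\A$ for all sufficiently long $w$.
\end{enumerate}

A \newword{subdivision} of length $n$ is a tuple $d=(\varphi_1,\dots,\varphi_n)$ of maps $\Omega\to\Omega$ of the form $\varphi_i(\omega)=f(w_i\omega)$, where $f\in F$ and $w_1,\dots,w_n$ are the leaves of a tree. It is \newword{standard} if we can take $f=1$. The group $F$ acts freely and transitively on the subdivisions of each length. An \newword{expansion} replaces some $\varphi_i$ by the two maps $\omega\mapsto\varphi_i(0\omega)$ and $\omega\mapsto\varphi_i(1\omega)$, and we write $d\leq d'$ if $d'$ is obtained from $d$ by a sequence of expansions. Every subdivision lies below a standard one, so any two subdivisions have a common upper bound.

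If $d\leq d'$, the expansions from $d$ to $d'$ are recorded by a binary forest whose leaves correspond to the entries of $d'$. For fixed $d'$ of length $n$, every forest with $n$ leaves arises in this way from exactly one $d$. To see that $d$ exists, attach the forest to the leaves of a tree and use the transitivity of $F$ on subdivisions of length~$n$.

For each subdivision $d=(\varphi_1,\dots,\varphi_n)$, let
\[
\B_d=\{U\in\B\mid \varphi_i^{-1}(U)\in\A\text{ for all }i\}\cong\A^n.
\]
Then $f\B_d=\B_{fd}$ for $f\in F$. By (A1) we have $\B_d\subseteq\B_{d'}$ whenever $d\leq d'$, and by (A2) the union of these groups is $\B$.

Let $X$ be the poset of all pairs $(d,C)$, where $d$ is a subdivision and $C$ is a coset of $\B_d$ in $\B$, with
\[
(d,C)\leq(d',C')\quad\Longleftrightarrow\quad d\leq d'\text{ and }C\subseteq C'.
\]
The \newword{height} of $(d,C)$ is the length of $d$, and $X_n$ denotes the subposet of elements of height at most $n$. We identify each poset with its geometric realization. The group $H$ acts on $X$ by $(U,f)\cdot(d,C)=(fd,\,U+fC)$.

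\begin{lemma}\label{lem:complex}
The complex $X$ is contractible, its cell stabilizers are finite, and each $X_n$ has finitely many orbits of cells.
\end{lemma}

\begin{proof}
Given $(d,U+\B_d)$ and $(d',U'+\B_{d'})$, choose $d''\geq d,d'$ with $U,U'\in\B_{d''}$. Then $(d'',\B_{d''})$ is a common upper bound. Thus $X$ is directed, and hence contractible. The action is transitive on the vertices of each height, and the stabilizer of $(d,\B_d)$ is the finite group $\B_d$. Finally, a vertex $(d',C')\geq(d,C)$ is determined by $d'$, so only finitely many vertices of $X_n$ lie above any given vertex.
\end{proof}

For a nonempty set $Y$, let $L_n(Y)$ be the simplicial complex with vertex set $\{1,\dots,n-1\}\times Y$, in which a set of vertices spans a simplex if their first coordinates differ pairwise by at least $2$.

\begin{lemma}\label{lem:link}
There is a nonempty finite set $Y$ such that, for every vertex $z\in X$ of height $n\geq 2$, the poset $X_{<z}$ is homotopy equivalent to $L_n(Y)$.
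\end{lemma}

\begin{proof}
We may assume that $z=(d',\B_{d'})$. Call a caret of a forest \emph{exposed} if both of its children are leaves. For $d<d'$, let $\bar d$ be the subdivision whose forest consists of just the exposed carets in the forest of $d$. Then $d\leq\bar d<d'$. If $d_1\leq d_2<d'$, then every exposed caret for $d_2$ is an exposed caret for $d_1$, so $\bar d_1\leq\bar d_2$. Thus
\[
c(d,C)=\bigl(\bar d,\;C+\B_{\bar d}\bigr)
\]
defines an order-preserving map $c\colon X_{<z}\to X_{<z}$ with $c^2=c$ and $c(x)\geq x$ for all~$x$. Pointwise comparable maps of posets are homotopic \cite[\S1.3]{Qui}, so $X_{<z}$ is homotopy equivalent to the image of $c$.

The subdivisions that occur in this image correspond to the nonempty sets $I\subseteq\{1,\dots,n-1\}$ with no two consecutive elements, where $i\in I$ indicates a caret joining leaves $i$ and $i+1$. Let $\Delta=\{(U/0,\,U/1)\mid U\in\A\}\leq\A^2$ and $Y=\A^2/\Delta$. Under the identification $\B_{d'}=\A^n$, the subgroup $\B_d$ corresponding to $I$ is obtained by replacing the factor $\A^2$ in positions $i,i+1$ by $\Delta$ for each $i\in I$. A coset of $\B_d$ in $\B_{d'}$ is therefore a choice of an element of $Y$ for each $i\in I$. This identifies the image of $c$ with the poset of simplices of $L_n(Y)$, ordered by reverse inclusion.
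\end{proof}

\begin{lemma}\label{lem:connectivity}
For $n\geq 2$, the complex $L_n(Y)$ is $\lfloor (n-5)/3\rfloor$-connected.
\end{lemma}

\begin{proof}
For $2\leq n\leq 4$ this says only that the complex is nonempty, so suppose $n\geq 5$. Fix $y_0\in Y$. The vertices outside the star of $(1,y_0)$ are the vertices $(1,y)$ with $y\neq y_0$ and the vertices $(2,y)$. No two of these are adjacent, and their links are copies of $L_{n-2}(Y)$ and $L_{n-3}(Y)$, respectively, contained in the star. Since the star is contractible, $L_n(Y)$ is homotopy equivalent to a wedge of suspensions of these two complexes, and the result follows by induction.
\end{proof}

\begin{theorem}\label{thm:Finfty}
The group $H$ has type\/ $\Finf$.
\end{theorem}

\begin{proof}
Distinct vertices of the same height are incomparable, so $X_n$ is obtained from $X_{n-1}$ by attaching a cone over $X_{<z}$ for each vertex $z$ of height $n$. By Lemmas~\ref{lem:link} and~\ref{lem:connectivity}, the connectivity of $(X_n,X_{n-1})$ tends to infinity. Lemma~\ref{lem:complex} supplies the remaining hypotheses of Theorem~\ref{thm:Brown}.
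\end{proof}

\section{An Undistorted Embedding}\label{sec:embedding}

Let $\Lambda$ be any finite directed graph. For a finite path $p$, possibly of length zero, the \newword{cone} $C_p$ is the set of infinite paths that begin with $p$. If $p$ and $p'$ end at the same vertex, the map $C_p\to C_{p'}$ given by $p\omega\mapsto p'\omega$ is a \newword{prefix replacement}. Let $V(\Lambda)$ be the group of homeomorphisms of the space of infinite paths that are given by finitely many prefix replacements. The following lemma is the usual coding of paths by binary words, with some care taken over isolated points.

\begin{lemma}\label{lem:coding}
The group $V(\Lambda)$ embeds in $V$.
\end{lemma}

\begin{proof}
Delete all vertices at which no infinite path starts. We may assume that some vertex remains. Assign to the vertices the words of a complete binary prefix code. Do the same for the edges leaving each vertex, using the empty word if there is only one such edge. For a finite or infinite path $p$, let $\beta(p)$ be the code word of its initial vertex followed by the code words of its edges.

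For an infinite path $\omega$, the word $\beta(\omega)$ is finite if and only if $\omega$ eventually visits only vertices with one outgoing edge, that is, if and only if $\omega$ is an isolated point. Decoding one edge at a time shows that every point of $\Cant$ is uniquely of the form $\beta(\omega)\eta$, where $\eta\in\Cant$ if $\omega$ is isolated and $\eta$ is empty otherwise. Moreover, this point has prefix $\beta(p)$ if and only if $\omega\in C_p$.

Any $h\in V(\Lambda)$ preserves the set of isolated points, so we may define
\[
\hat h\bigl(\beta(\omega)\eta\bigr)=\beta(h\omega)\eta.
\]
Then $h\mapsto\hat h$ is an injective homomorphism to the group of permutations of $\Cant$. If $h$ restricts to the prefix replacement $C_p\to C_{p'}$, then $\hat h(\beta(p)\xi)=\beta(p')\xi$ for all $\xi\in\Cant$. Hence $\hat h\in V$.
\end{proof}

Now let $\Lambda$ be the disjoint union of two copies of $\Gamma$ and a graph with one vertex and two loops, so that its path space is $\Omega\sqcup\Omega\sqcup\Cant$. Let $F$ act on each of the three pieces. Let $U\in\B$ act by interchanging the two copies of each $\omega\in U$ and fixing all other points. This defines a faithful action of $H$.

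Each $U\in\B$ acts as an element of $V(\Lambda)$, since $U$ and its complement are finite unions of cones. So does each $f\in F$, since the map $w\omega\mapsto w'\omega$ is a prefix replacement once the initial vertex of $\omega$ is fixed. Lemma~\ref{lem:coding} therefore gives an embedding $h\mapsto\hat h$ of $H$ into $V$. We use the code words $0$ and $1$ for the two loops, so that if $h=(U,f)$ then $\hat h$ acts on some cone of $\Cant$ as a copy of~$f$.

It remains to compare word lengths. For $g\in V$, let $N(g)$ be the number of binary words $w$ such that $g$ is not a prefix replacement on $w\Cant$. This is the number of carets in the domain tree of the reduced diagram for $g$. We have $N(gg')\leq N(g)+N(g')$, so $N(g)$ is at most a constant multiple of the word length of $g$ in $V$. In the other direction, Belk and Matucci \cite[Proposition~2.1]{BeMa2} deduce from Fordham's formula~\cite{For} that every $f\in F$ has length at most $4N(f)$ with respect to the standard generators $x_0,x_1$.

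For $U\in\B$, let $M(U)$ be the number of binary words $w$ with $U/w\notin\A$. By (A1) and (A2), these words are the internal vertices of a tree, and $U/w\in\A$ for each leaf $w$ of this tree.

\begin{lemma}\label{lem:length}
The group $H$ is generated by $x_0$, $x_1$, and the sets $0U$, $1U$, and\/ $10U$ for $U\in\A$. The corresponding word length satisfies $\ell(U)\leq 11\,M(U)+6$ for all $U\in\B$.
\end{lemma}

\begin{proof}
Let $x\in\{x_0,x_0^{-1}\}$ be the element with $x(1\omega)=11\omega$. For $n\geq 2$ and $U_1,\dots,U_n\in\A$, the set
\[
0U_1\sqcup 10U_2\sqcup\cdots\sqcup 1^{n-2}0U_{n-1}\sqcup 1^{n-1}U_n
\]
is equal in $H$ to the product
\begin{equation}\label{eq:vine}
(0U_1)\cdot(10U_2)\,x\cdot(10U_3)\,x\cdots(10U_{n-1})\,x\cdot(1U_n)\,x^{-(n-2)},
\end{equation}
which has length at most $3n$. This covers the case $M(U)=0$, with $n=2$. If $M(U)=n-1\geq 1$, then $U$ is conjugate to a set of this form by an element $f\in F$ that has a tree pair with $n$ leaves. Hence $\ell(U)\leq 3n+8(n-1)$.
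\end{proof}

\begin{theorem}\label{thm:undistorted}
The image of $H$ in $V$ is undistorted.
\end{theorem}

\begin{proof}
We claim that $M(U)\leq |Q|\,N(\hat U)$ for all $U\in\B$. Suppose that $U/w\notin\A$. Then there is a path $p$ labeled $w$, in the first copy of $\Gamma$, such that $C_p$ meets both $U$ and its complement. Thus $\hat U$ fixes a nonempty open subset of $\beta(p)\Cant$ pointwise but is not the identity on $\beta(p)\Cant$, so the word $\beta(p)$ is counted by $N(\hat U)$. Distinct words $w$ give distinct paths $p$. If several of these paths have the same code, then they have the same cone, so they are prefixes of one another and differ only by edges with empty code word. If there were more than $|Q|$ of them, two would end at the same vertex, and their cone would be a single point. This is impossible, which proves the claim.

Now let $h=(U,f)\in H$, and let $n\geq 1$ be the word length of $\hat h$ in $V$. Since $\hat h$ acts as $f$ on a cone, we have $N(f)\leq N(\hat h)=O(n)$, and so $\ell(f)=O(n)$. Then $\hat U=\hat h\hat f^{-1}$ has length $O(n)$ in $V$, so $M(U)=O(n)$ by the claim. Lemma~\ref{lem:length} now gives $\ell(h)\leq\ell(U)+\ell(f)=O(n)$.
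\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorems~\ref{thm:Finfty} and~\ref{thm:undistorted}, the group $H$ has type $\Finf$ and is an undistorted subgroup of $V$. Given a word $u$ of length $n\geq 2$ over $\Sigma$, let $R$ be the tree with leaves $0,10,\dots,1^{n-2}0,1^{n-1}$. Formula~\eqref{eq:vine} expresses $U(R,u)$ as an explicit word in the generators of $H$. By Theorem~\ref{thm:orbit}, this element is conjugate to $U_e$ if and only if $u=e$ in $S$, which is undecidable. Finally, $U_e$ is nontrivial because $H$ has solvable word problem, so $U_e$ is an involution.
\end{proof}

\section{A Subgroup of $T$}\label{sec:T}

In this section we view $T$ as a group of piecewise linear homeomorphisms of the circle $\mathbb R/\Z$. We use the tree presentation to color the set $D$ of dyadic points by elements of $S$, and then detect the color of a point by a conjugacy question. The last step uses centralizers to describe all possible conjugators, as in Miller's argument~\cite{Mil}.

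Give the standard dyadic interval with address $w$ the \newword{label} $\delta_w(e)$. All arcs below are positively oriented and have endpoints in $D$. The \newword{value} of an arc is the product in $S$ of the labels in a subdivision of the arc into standard intervals. This is independent of the subdivision, since bisecting an interval applies a defining relation. The whole circle has value $e=1$, so there is a function $\kappa\colon D\to S$ with $\kappa(0)=1$ such that every arc $[p,q]$ has value $\kappa(p)^{-1}\kappa(q)$. We call $\kappa(p)$ the \newword{color} of~$p$.

An orientation-preserving homeomorphism is \newword{label-preserving} if it maps the intervals of some standard subdivision linearly onto standard intervals with the same labels. Such maps are closed under composition and inverses, and they preserve values.

\begin{lemma}\label{lem:arcs}\quad
\begin{enumerate}
\item There is a label-preserving homeomorphism between any two arcs with the same value.\smallskip
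\item The points of each color are dense.\smallskip
\item Each standard interval $I$ has a label-preserving homeomorphism $t_I\colon I\to I$ that moves every interior point to the right.
\end{enumerate}
\end{lemma}

\begin{proof}
For a word $u=a_1\cdots a_n$, let $I_u$ be the interval $[0,n]$, where the subinterval of $[i-1,i]$ with address $w$ is labeled $\delta_w(a_i)$. Each arc has a label-preserving homeomorphism onto some $I_u$, where $u$ represents its value. Applying a defining relation to $u$ gives a word $u'$ and a label-preserving homeomorphism $I_u\to I_{u'}$. This proves~(1).

For (2), let $[p,q]$ be an arc and let $\gamma\in S$. Choose nonempty words $u$ and $v$ representing $\kappa(p)^{-1}\gamma$ and $\gamma^{-1}\kappa(q)$. There is a label-preserving homeomorphism $I_{uv}\to[p,q]$, and it sends the point $|u|$ to a point of color $\gamma$.

For (3), let $I=[p,q]$. Since $\Sigma$ is finite, there are points $p<p_1<p_2<q_1<q_2<q$ such that $[p,p_1]$ and $[p,p_2]$ are standard intervals with the same label, as are $[q_1,q]$ and $[q_2,q]$. Then $\kappa(p_1)=\kappa(p_2)$ and $\kappa(q_1)=\kappa(q_2)$. By (2), some $p_3\in(q_1,q_2)$ has color $\kappa(p_2)$. Define $t_I$ by
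\[
[p,p_1]\to[p,p_2],\quad [p_1,p_2]\to[p_2,p_3],\quad [p_2,q_1]\to[p_3,q_2],\quad [q_1,q]\to[q_2,q],
\]
using linear maps on the first and last pieces and (1) on the other two.
\end{proof}

Let $T_\kappa$ be the group of label-preserving elements of $T$. We regard each $t_I$ as an element of $T_\kappa$, and write $t=t_{[0,1]}$. Since any $g\in T_\kappa$ preserves values, there is a homomorphism $\chi\colon T_\kappa\to S$ with
\[
\kappa(gp)=\chi(g)\,\kappa(p)\qquad\text{for all }p\in D.
\]
Complementary arcs have inverse values, so every label-preserving homeomorphism between proper arcs extends to an element of $T_\kappa$. It follows from Lemma~\ref{lem:arcs} that $T_\kappa$ is transitive on $D$.

\begin{lemma}\label{lem:K}
There is a finitely generated subgroup $K\leq T_\kappa$ containing $t$ such that:
\begin{enumerate}
\item $K$ is transitive on $D$.\smallskip
\item Every point of the circle is moved by elements of $K$ supported in arbitrarily short arcs.\smallskip
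\item $K\cap\ker\chi$ is generated by elements that fix some arc pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with $t$ and add finitely many generators. For each label $a$ that occurs on a proper standard interval, choose one such interval $I_a$. For each half $J$ of $[0,1]$ or of one of the chosen intervals, add an element of $T_\kappa$ that maps $I_b$ linearly onto $J$, where $b$ is the label of $J$. By induction on the length of the address, every proper standard interval is then the linear image of some $I_a$ under an element of our group. Every point of $D$ other than $0$ and $1/2$ is the midpoint of such an interval, so there are only finitely many orbits on $D$. Finitely many further generators give~(1).

Next add the elements $t_{I_a}$. By conjugation we obtain, for every proper standard interval, an element supported on it that moves all its interior points to the right. This gives (2) for points outside $D$. By Lemma~\ref{lem:arcs}, some element of $T_\kappa$ is supported in $[-1/4,1/4]$ and moves $0$, and we add this as well. The elements supported on $[0,1/2]$ and $[1/2,1]$ combine to give an element that fixes $0$ and whose powers shrink $[-1/4,1/4]$ towards $0$. Conjugating by these powers gives (2) for the point $0$, and hence for all of $D$ by~(1).

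Let $K_1$ be the group generated so far. By (1) we have $\chi(K_1)=S$. Since $S$ is finitely presented, $K_1\cap\ker\chi$ is the normal closure in $K_1$ of finitely many elements~$\rho$, each of which preserves colors. For each $\rho$, choose a short arc $J$ and an arc $W$ disjoint from $J\cup\rho J$. By Lemma~\ref{lem:arcs}(1), there is a $\sigma\in T_\kappa$ that is the identity on $W$ and agrees with $\rho$ on $J$. Let $K$ be generated by $K_1$ and these elements $\sigma$. Then $K\cap\ker\chi$ is generated by the conjugates of the elements $\sigma$ and $\sigma^{-1}\rho$, each of which fixes an arc pointwise.
\end{proof}

Let $\Z[D]$ be the permutation module with basis $\{[p]\mid p\in D\}$, and let $\mathcal N$ be the kernel of the map $\Z[D]\to\Z[S]$ induced by $\kappa$. This is a $K$-submodule, spanned by the differences $[p]-[q]$ with $\kappa(p)=\kappa(q)$.

\begin{lemma}\label{lem:cyclic}
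The $K$-module $\mathcal N$ is generated by one element.
\end{lemma}

\begin{proof}
Choose $p_0\neq 0$ of color $1$, and write $p\sim q$ if $[p]-[q]$ lies in the submodule generated by $[p_0]-[0]$. This is a $K$-invariant equivalence relation on $D$, and by transitivity each class has at least two points.

We claim that each class is dense. Otherwise, let $s$ be an endpoint of a component $J$ of the complement of its closure. Choose $k\in K$ that moves $s$ and is supported in an arc which is shorter than $J$ and misses some point of the class. Then $k$ preserves the class, and hence its closure. But one of $k^{\pm1}$ moves $s$ into $J$, a contradiction.

It follows that any element of $K$ that fixes an arc pointwise preserves every class, and by Lemma~\ref{lem:K}(3) so does all of $K\cap\ker\chi$. If $\kappa(p)=\kappa(q)$, then $q=kp$ for some $k\in K$, and necessarily $\chi(k)=1$. Hence $p\sim q$.
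\end{proof}

\begin{theorem}\label{thm:T}
Thompson's group $T$ has a finitely generated subgroup with unsolvable conjugacy problem.
\end{theorem}

\begin{proof}
Let $G=\mathcal N\rtimes K$, which is finitely generated by Lemma~\ref{lem:cyclic}. It is a subgroup of $\Z[D]\rtimes T$, which embeds in $T$ by the familiar device of blowing up each dyadic point to an interval. Explicitly, let $[0,1/2]$ be the \emph{gap} of the point $0$, and associate $[1/2,1]$ to $[0,1]$. Whenever $J$ is associated to a standard interval $I$, associate the left half and the last quarter of $J$ to the two halves of $I$, and let the third quarter of $J$ be the gap of the midpoint of $I$. An element of $T$ that maps one standard subdivision linearly to another lifts to the element of $T$ that maps the associated intervals, and the gaps of the subdivision points, linearly in the same way. This gives a copy of $T$ that permutes the gaps by linear maps. Together with a nontrivial element supported in $[0,1/2]$, it generates a copy of $\Z[D]\rtimes T$.

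For $p\in D$, let $g_p=\bigl([p]-[tp],\;t\bigr)$. Since $t$ fixes $0$ we have $\chi(t)=1$, so $g_p\in G$. We claim that $g_p$ is conjugate to $t$ in $G$ if and only if $\kappa(p)=1$. For $(\nu,k)\in G$ we have
\[
(\nu,k)\,(0,t)\,(\nu,k)^{-1}=\bigl(\nu-ktk^{-1}\nu,\;ktk^{-1}\bigr).
\]
This equals $g_p$ if and only if $k$ commutes with $t$ and $\nu-[p]$ is fixed by $t$. Every $t$-orbit other than $\{0\}$ is infinite, so the second condition says that $\nu=[p]+m[0]$ for some $m\in\Z$. There is such a $\nu$ in $\mathcal N$ if and only if $\kappa(p)=1$, which proves the claim.

Now fix elements $k_a\in K$ with $\chi(k_a)=a$ for $a\in\Sigma$. Given a word $u=a_1\cdots a_n$, we can compute the point $p=k_{a_1}\cdots k_{a_n}(0)$, whose color is $u$. We can then find a word for $g_p$ in the generators of $G$ by enumeration. By the claim, this word is conjugate to $t$ if and only if $u=e$ in $S$, which is undecidable.
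\end{proof}

\end{document}
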